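\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Cp}{C_{\mathrm{PIR}}}
\allowdisplaybreaks

\begin{document}

\title{Private Information Retrieval from Multiple Access Channels: The Capacity Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval when the answers of $N$ replicated databases, each holding $M$ messages, reach the user through a memoryless multiple access channel (MAC-PIR). Banawan and Ulukus found the capacity of several such channels and left the general channel as an open problem. We show that this problem has no algorithmic solution. For every fixed $M\ge 2$ and $N\ge 2$, no algorithm approximates the MAC-PIR capacity of a given finite channel to within any fixed number of bits. This holds even if the channel is deterministic. Hence, already for two databases and two messages, there is no single-letter or finite-letter capacity formula with computable cardinality bounds, and every effective family of converse bounds is arbitrarily loose on some channels. The result covers all possible pairs $(M,N)$, since the capacity is computable if $M=1$ or $N=1$. The proof builds a channel from a test on finite permutations. Permutations that pass the test give a zero-error scheme at a target rate. Conversely, any scheme near that rate, linear or not, yields permutations that almost pass the test. The undecidability theorem behind the refutation of the Aldous--Lyons conjecture then applies.
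\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{Chor}, a user downloads one of $M$ messages from $N$ databases, and no single database may learn which one. Sun and Jafar \cite{SunJafar} determined the best possible download efficiency over noiseless separate links, namely $(1+\frac1N+\cdots+\frac{1}{N^{M-1}})^{-1}$. Explicit capacity formulas followed for many other models, including colluding databases \cite{SunJafarColluding,YaoLiuKang} and coded storage \cite{BUcoded}.

Banawan and Ulukus \cite{BUnoisy} asked how the physical channel from the databases to the user affects this efficiency. For orthogonal noisy links, they gave bounds that depend only on the link capacities and that match for $M=2,3$. For a multiple access channel (MAC), they showed that the retrieval scheme has to be designed together with the channel code. They obtained the capacity of the additive MAC, of the selection channel, and of the conjunction and disjunction MACs with $N\ge 2^{M-1}$. They posed the capacity of an arbitrary MAC as an open problem. Later work concentrated on the Gaussian MAC, for which there are lattice schemes \cite{ShmuelCohen,ElimelechCohen} and a recent converse \cite{PriceOfPrivacy}.

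In this paper, we answer the general question in the negative. For every $M\ge2$ and $N\ge2$, the MAC-PIR capacity cannot be computed from the channel, even up to an additive constant. Our channels have no noise and no memory. Without the privacy constraint, the capacity of such a channel is the logarithm of the number of possible outputs. The difficulty is therefore caused by privacy.

Uncomputability of capacity is known for channels with memory \cite{Elkouss,Boche}. Network coding, conditional information inequalities and membership in the almost entropic cone are undecidable \cite{Li,KuhneYashfe,Yashfe}; these results concern exact feasibility and do not exclude approximation. The works closest to ours are two very recent ones, on the quantum capacity \cite{Quantum} and on Gaussian networks \cite{GaussianNet}. Both ultimately rest on the methods of $\mathsf{MIP}^*=\mathsf{RE}$ \cite{MIP}, and \cite{Quantum} starts, as we do, from the permutation tests of \cite{BCLV,BCV}. To our knowledge, no result of this kind has appeared for PIR.

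Our converse has two parts. First, we use privacy to chain many retrievals together. This shows that a scheme of high rate contains a random sequence with one function of large entropy and many functions of small entropy. Second, we show that these entropy conditions force parts of the sequence to be permuted copies of other parts. The second part uses the polynomial Freiman--Ruzsa theorem \cite{GGMT}. It also borrows two known ideas: expressing group words by sums of independent variables, as in \cite{Li,KuhneYashfe}, and conditioning on a few random coordinates, as in \cite{Montanari,RaghavendraTan}.

\section{System Model}

We use the MAC-PIR model of \cite{BUnoisy}. Logarithms are binary and $[n]=\{1,\dots,n\}$. Each of $N$ databases stores the independent messages $W_1,\dots,W_M$, which are uniform on $\F^L$. To retrieve $W_\theta$, the user draws queries $Q_{1:N}^{[\theta]}$ independently of the messages. Database $n$ sends an answer $A_n^{[\theta]}$ of $t$ channel symbols, which is a function of $(Q_n^{[\theta]},W_{1:M})$. The answers pass through a memoryless MAC with finite alphabets, and the user observes the output sequence $Y^{[\theta]}$. The MAC is \emph{deterministic} if its output is a function of its inputs. Such a MAC is specified by a finite table.

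The privacy constraint is
\begin{align}\label{privacy}
(Q_n^{[\theta]},A_n^{[\theta]},W_{1:M})\sim(Q_n^{[\theta']},A_n^{[\theta']},W_{1:M}),\qquad n\in[N],\quad \theta,\theta'\in[M].
\end{align}
The error probability must vanish as $L\to\infty$. By Fano's inequality, this gives
\begin{align}\label{reliability}
H(W_\theta\mid Q_{1:N}^{[\theta]},Y^{[\theta]})=o(L),\qquad\theta\in[M].
\end{align}
The capacity $\Cp$ is the supremum of the limiting rates $L/t$ of such schemes.

Replacing each query by the function $W_{1:M}\mapsto A_n$ that it selects preserves \eqref{privacy} and \eqref{reliability}. We may therefore assume that all random variables take finitely many values.

\section{Main Results and Discussions}

Our main result embeds the halting problem in the MAC-PIR capacity, with an arbitrarily large gap.

\begin{theorem}[Capacity gap]\label{main}
Fix $M\ge2$ and $N\ge2$. There is an algorithm that takes a Turing machine and an integer $\kappa\ge2$, and outputs a deterministic MAC with $N$ inputs and an integer $R^*$, such that:
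\begin{enumerate}[(a)]
\item If the machine halts, then $\Cp\ge R^*$ for every $\kappa$, and $R^*$ is achieved with zero error.
\item If the machine does not halt, then $\Cp\le R^*-\kappa$ for all sufficiently large $\kappa$.
\end{enumerate}
\end{theorem}

The channel is constructed in Section~\ref{construction}. Part (b) is proved in Section~\ref{converse}, and part (a) in Section~\ref{achievability}.

\begin{corollary}[Uncomputability]\label{uncomputable}
Fix $M\ge2$, $N\ge2$ and an integer $\Delta\ge1$. No algorithm does either of the following for all deterministic MACs:
\begin{enumerate}[(a)]
\item list rational upper bounds on $\Cp$ whose infimum is at most $\Cp+\Delta$;
\item output a rational number within $\Delta$ of $\Cp$.
\end{enumerate}
\end{corollary}

\begin{Proof}
Suppose that an algorithm as in (a) exists. Given a Turing machine, run the algorithm in parallel on the channels of Theorem~\ref{main} for $\kappa=2,3,\dots$. Stop when a listed bound falls below the corresponding $R^*$. By Theorem~\ref{main}, this procedure stops if and only if the machine does not halt. Running it alongside the machine decides the halting problem, a contradiction. An algorithm as in (b) gives one as in (a), with $2\Delta$ in place of $\Delta$, by adding $\Delta$ to its output.
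\end{Proof}

\begin{remark}
The range of $(M,N)$ cannot be enlarged. Let $C_0$ be the Shannon capacity of the MAC when its inputs are chosen jointly. If $M=1$, privacy is vacuous and $\Cp=C_0$. If $N=1$, the same output must determine every message and $\Cp=C_0/M$. Thus the MAC-PIR capacity is computable if and only if $\min\{M,N\}=1$. In general, sending all messages gives $C_0/M\le\Cp\le C_0$, so an approximation within a factor of $M$ is always available.
\end{remark}

\begin{remark}
Consider a finite expression that maximizes and minimizes mutual informations over the distributions of auxiliary variables and of finitely many channel uses. If the number of uses and the auxiliary alphabet sizes are computable from the channel, a grid search evaluates the expression to any accuracy. By Corollary~\ref{uncomputable}, no such expression is within a constant of $\Cp$ on all channels, even for $M=N=2$.
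\end{remark}

\begin{remark}
Part (a) of Corollary~\ref{uncomputable} applies to every sound method of proving converse bounds whose proofs can be checked mechanically. It covers the induction argument of \cite{SunJafar,BUnoisy}, as well as its extensions by auxiliary variables and non-Shannon inequalities.
\end{remark}

\begin{remark}
Theorem~\ref{main} remains true if zero error is required. It also remains true if the databases have private or shared randomness, because the converse can treat this randomness as part of the queries.
\end{remark}

\section{Construction of the Channel}\label{construction}

It suffices to treat $N=2$, since further databases can be given one-letter input alphabets.

\subsection{Permutation Tests}

A \emph{test} consists of $r\ge1$ generators $a\in[r]$, a finite set $\Omega$ of nonempty words in the letters $a$ and $a^{-1}$, and a family $\mathcal{F}$ of subsets of $\Omega$. An \emph{action} is a tuple of permutations $\pi_1,\dots,\pi_r$ of a finite nonempty set. For $w=a_1^{\pm1}\cdots a_h^{\pm1}$, put $\pi_w=\pi_{a_1}^{\pm1}\circ\cdots\circ\pi_{a_h}^{\pm1}$. A point $i$ is \emph{accepted} if
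\begin{align}
\{w\in\Omega:\pi_w(i)=i\}\in\mathcal{F},
\end{align}
and is \emph{rejected} otherwise.

\begin{lemma}[Undecidability of permutation tests \cite{BCLV,BCV}]\label{tests}
There is an algorithm that maps each Turing machine to a test with the following properties. If the machine halts, some action has all of its points accepted. If it does not halt, there is $\gamma>0$ such that every action has at least a fraction $\gamma$ of its points rejected.
\end{lemma}

This is \cite[Theorems~7.3 and 7.4]{BCLV} together with \cite[Theorem~2.31]{BCV}; see also \cite[Proposition~2]{Quantum}. A test in those papers draws one of finitely many challenges at random. We accept a point when it passes all challenges of positive probability, which preserves both properties. We may assume $\mathcal{F}\ne\emptyset$. Otherwise, we use $\Omega=\{aa^{-1}\}$ and $\mathcal{F}=\{\emptyset\}$, which also rejects every point.

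From now on, we fix the test of the given machine.

\subsection{Symbols, Checks, and Views}

A \emph{trail} is a family of bits $T=(T_{w,j}:w\in\Omega,\ 0\le j\le|w|)$. A \emph{step} is a pair $e=(w,j)$ with $1\le j\le|w|$. We put
\begin{align}
(T_e^-,T_e^+)=\begin{cases}(T_{w,j-1},T_{w,j})&\text{if the $j$th letter of $w$ is }a,\\ (T_{w,j},T_{w,j-1})&\text{if the $j$th letter of $w$ is }a^{-1},\end{cases}
\end{align}
and we call $a$ the generator of $e$. Functions of symbols, including sums and products over $\F$, act on sequences position by position. For a sequence $Y$, we write $(Y\circ\pi)(i)=Y(\pi(i))$. For a sequence of trails,
\begin{align}\label{trail}
T_e^+=T_e^-\circ\pi_a\ \text{ for all steps}\quad\Longrightarrow\quad T_{w,|w|}=T_{w,0}\circ\pi_w\ \text{ for all }w.
\end{align}

A symbol of the alphabet $\cX$ has four parts.
\begin{enumerate}
\item Two \emph{color trails} $D^1,D^2$. We require the set
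$F=\{w:(D^1_{w,0},D^2_{w,0})=(D^1_{w,|w|},D^2_{w,|w|})\}$
to belong to $\mathcal{F}$.
\item \emph{Mask blocks} indexed by $\Z_\kappa$. Each has three source bits $U,V,S$, and further bits $U^a,V^a,S^a$ for each $a\in[r]$.
\item \emph{Probe blocks} indexed by $\Z_{\kappa+1}$. Each has a source bit $B$, further bits $B^a$ for $a\in[r]$, and a trail $T$ whose initial bits $T_{w,0}$ are source bits. We require $T_{w,|w|}=T_{w,0}$ for all $w\in F$.
\item An \emph{offset} $O\in\F^b$, with $b$ defined below.
\end{enumerate}
Let $g:\cX\to\F^k$ list all source bits, so that $k=3\kappa+(\kappa+1)(1+|\Omega|)$.

A \emph{check} is a pair of bits $(\phi,\psi)$ computed from the color trails, one mask block and one probe block. For each generator $a$, each step $e$ with generator $a$, and each $D\in\{D^1,D^2\}$, we have the checks
\begin{align}
&(U,\,U^a),\qquad(V,\,V^a),\qquad(S,\,S^a),\label{C1}\\
&(U+B^a,\ U^a+B),\qquad(S+B^a,\ S^a+B),\label{C2}\\
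&(V+U,\ V^a+U^a),\label{C3}\\
&(V+US,\ V^a+U^aS^a),\label{C4}\\
&(V+D_e^-U,\ V^a+D_e^+U^a),\label{C5}\\
&(V+T_e^-,\ V^a+T_e^+).\label{C6}
\end{align}
In the achievable scheme, every check will satisfy $\psi=\phi\circ\pi_a$. It then has at most one bit of entropy per position.

Make a list in which every check appears twice, and let $b$ be its length. Note that $b$ does not depend on $\kappa$. Put $K=\kappa(\kappa+1)$. For a \emph{pointer} $p\in\Z_K$, the \emph{view} $f_p:\cX\to\F^{2b}$ is
\begin{align}\label{view}
f_p(x)=(\phi_h,\ \psi_h+O_h)_{h\in[b]},
\end{align}
where $(\phi_h,\psi_h)$ is the $h$th check of the list, evaluated on mask block $p+2^h \bmod \kappa$ and probe block $p\bmod(\kappa+1)$.

\subsection{The Multiple Access Channel}

Define the integers
\begin{align}\label{parameters}
\nu=M+2K,\quad c=M(\nu+K),\quad m=2\kappa(M-1)(M\kappa+c),\quad\Lambda=2\kappa(k+2b)(2b+1)\nu^2.
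\end{align}
Each of the two databases inputs a triple $(z,x,p)$, where
\begin{align}
z=(z_1,\dots,z_M)\in(\F^{\Lambda m})^M,\qquad x=(x_1,\dots,x_M)\in(\cX^m)^M,\qquad p\in\Z_K^M.
\end{align}
We call the $m$ entries of $x_{j'}$ its \emph{rows}. We split them into $M-1$ equal groups $x_{j'}[j]$, one for each $j\ne j'$.

Let $\mathbf{e}_j$ be the $j$th unit vector of $\Z_K^M$. A channel use is \emph{valid with mode $j$} if database~1 inputs $(z,x,p)$ and database~2 inputs $(z,x,p+\mathbf{e}_j)$. The output is then
\begin{align}\label{output}
\Big(j,\ \ z_j,\ \ f_{p_j}(x_j),\ \ \big(g(x_{j'}[j])\big)_{j'\ne j}\Big).
\end{align}
For all other inputs, the output and the mode are a special symbol $\perp$. Apart from its mode, a valid output has $\Gamma m$ bits, where $\Gamma=\Lambda+2b+k$. The target rate is
\begin{align}
R^*=(\Gamma-b)m.
\end{align}
The channel table and $R^*$ are computable from the test and $\kappa$.

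\section{Converse Proof}\label{converse}

We show that a scheme of rate above $R^*-\kappa$ yields an action with few rejected points. For $Y$ with values in $\F^n$, define its \emph{deficiency} by $\delta(Y|Z)=n-H(Y|Z)$. It has the following properties.
\begin{enumerate}[(D1)]
\item $\delta(Y,Y'|Z)\ge\delta(Y|Z)+\delta(Y'|Z)$, and $\delta(Y|Z,Z')\le\delta(Y|Z)+H(Z')$.
\item A map that is determined by $Z$ and sends the uniform distribution to the uniform distribution does not increase deficiency, by data processing for divergence. In particular, if $\Phi$ is a linear map determined by $Z$, then $H(\Phi Y|Z)\ge\E[\operatorname{rank}\Phi]-\delta(Y|Z)$.
\end{enumerate}

\subsection{From Retrieval Schemes to Entropy Conditions}

The first lemma is the only place where privacy is used. It produces a sequence whose sources have bounded deficiency per position, while each of its views has only about half of the possible entropy.

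\begin{lemma}[Interference lemma]\label{interference}
If $\Cp>R^*-\kappa$, then there are an integer $\ell\ge1$, random variables $X\in\cX^\ell$ and $Z$, and a pointer sequence $P\in\Z_K^\ell$ determined by $Z$, such that
\begin{align}
\delta(g(X)|Z)&\le Mb\,\ell,\label{sources}\\
H(f_{P+s}(X)|Z)&\le\Big(b+\frac1\kappa\Big)\ell,\qquad s\in\Z_K.\label{views}
\end{align}
Here $f_{P+s}(X)=(f_{P(i)+s}(X(i)))_{i\in[\ell]}$.
\end{lemma}

\begin{Proof}
By \eqref{reliability}, there is a private scheme with
\begin{align}\label{rate}
L-H(W_\theta\mid Q_{1:2}^{[\theta]},Y^{[\theta]})\ge(R^*-\kappa)t,\qquad\theta\in[M].
\end{align}
Put $\ell=mt$ and $\epsilon=\frac{1}{2\kappa}$. By \eqref{parameters}, $(M\kappa+c)t\le\epsilon\ell$.

\emph{Chaining retrievals.} A \emph{retrieval of $W_\theta$} is a pair of queries distributed as $Q_{1:2}^{[\theta]}$. By \eqref{privacy}, the law of a single query does not depend on $\theta$. Given one retrieval, we can therefore draw a retrieval of any message that shares the query of one chosen database with it. Start from a retrieval $\mathsf{A}_0$ of $W_1$, and draw the following.
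\begin{itemize}
\item For $\theta=2,\dots,M$, a retrieval $\mathsf{E}_\theta$ of $W_\theta$ that shares the query of database~1 with $\mathsf{A}_0$.
\item For $s=1,\dots,K-1$, a retrieval $\mathsf{B}_s$ of $W_2$ that shares the query of database~2 with $\mathsf{A}_{s-1}$, and then a retrieval $\mathsf{A}_s$ of $W_1$ that shares the query of database~1 with $\mathsf{B}_s$.
\end{itemize}
There are at most $\nu$ retrievals. Their queries $\bQ$ are independent of $W_{1:M}$. We run all of them on the same messages, so that shared queries produce identical answers.

Let $\Sigma$ consist of the mode sequences of all retrievals and the pointers sent by database~1 in $\mathsf{A}_0$. Then $H(\Sigma)\le ct$. Let $Y_1,\dots,Y_q$ be the outputs of retrievals of $q$ distinct messages, and let $W'$ be any collection of the other messages. By \eqref{rate} and the independence of the messages,
\begin{align}\label{lower}
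H(Y_1,\dots,Y_q\mid\bQ,W',\Sigma)\ge q(R^*-\kappa)t-ct\ge q(\Gamma-b)\ell-\epsilon\ell.
\end{align}

\emph{Most times are regular.} Call a time $i\in[t]$ \emph{regular} if all retrievals are valid at $i$, and retrievals of different messages have different modes at $i$. Let $n_0$ be the expected number of times that are not regular.

Given $\Sigma$, an invalid output carries no information. By \eqref{lower} with $q=1$, each retrieval is invalid at no more than $(b+1)t/\Gamma$ times in expectation. At a time when all retrievals are valid, they all have the same $(z,x)$, since they are connected by shared answers. If two of them also have the same mode $j$, their outputs share the $\Lambda m$ bits of $z_j$. By \eqref{lower} with $q=2$, for two retrievals of different messages this happens at no more than $(2b+1)t/\Lambda$ times in expectation. Summing and using \eqref{parameters},
\begin{align}\label{irregular}
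n_0\le\frac{\nu^2(2b+1)t}{\Lambda},\qquad\text{so that}\qquad(k+2b)\,m\,n_0\le\epsilon\ell.
\end{align}

At a regular time, $\mathsf{E}_2,\dots,\mathsf{E}_M$ use $M-1$ different modes, so all $\mathsf{A}_s$ use the remaining mode $j$. In $\mathsf{A}_{s-1}$, the $j$th pointer of database~2 exceeds that of database~1 by one. In $\mathsf{B}_s$, the two $j$th pointers are equal. Thus, if database~1 inputs $(z,x,p)$ in $\mathsf{A}_0$, then
\begin{enumerate}[(i)]
\item the output of $\mathsf{A}_s$ contains $f_{p_j+s}(x_j)$;
\item the outputs of $\mathsf{E}_2,\dots,\mathsf{E}_M$ together contain all $km$ bits of $g(x_j)$.
\end{enumerate}

\emph{The entropy bounds.} At each time, let $j$ be the mode of $\mathsf{A}_0$, or $j=1$ if that mode is $\perp$. Take the $m$ rows of $x_j$ from the input of database~1 in $\mathsf{A}_0$, and attach the pointer $p_j$ to each of them. Over all $t$ times, this defines $X\in\cX^\ell$ and $P$. Put $Z=(\bQ,W_1,\Sigma)$, which determines $P$.

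Let $Y$ be the output of $\mathsf{A}_s$. Then
\begin{align}
H(f_{P+s}(X)|Z)&\le H(Y|\bQ,W_1)+2bm\,n_0\label{v1}\\
&=H(Y|\bQ)-I(W_1;Y|\bQ)+2bm\,n_0\\
&\le\Gamma\ell+t\log(M+1)-(R^*-\kappa)t+\epsilon\ell\label{v2}\\
&\le(b+2\epsilon)\ell,
\end{align}
where \eqref{v1} follows from (i), and \eqref{v2} from \eqref{rate} and \eqref{irregular}. This is \eqref{views}.

Next, apply \eqref{lower} to $\mathsf{E}_2,\dots,\mathsf{E}_M$ with $W'=W_1$. By (ii), and by counting the remaining output bits,
\begin{align}
(M-1)(\Gamma-b)\ell-\epsilon\ell\le H(g(X)|Z)+\big((M-1)\Gamma-k\big)\ell+km\,n_0.
\end{align}
Hence $\delta(g(X)|Z)\le((M-1)b+2\epsilon)\ell\le Mb\,\ell$.
\end{Proof}

\subsection{Two Auxiliary Lemmas}

We use three known results. For random variables $A,A'$ in $\F^n$, the Ruzsa distance is $d[A;A']=H(\bar A+\bar A')-\frac12H(A)-\frac12H(A')$, where $\bar A,\bar A'$ are independent copies of $A,A'$. We write $|Y|$ for the Hamming weight of $Y$.

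\begin{lemma}[Known entropy inequalities]\label{tools}
Let $A,A'$ be jointly distributed in $\F^n$.
\begin{enumerate}[(a)]
\item (Polynomial Freiman--Ruzsa \cite[Theorem~1.8]{GGMT}.) There is a subspace $\cH$ such that $d[A;\mathrm{Unif}(\cH)]\le11\,d[A;A']$.
\item (Balog--Szemer\'edi--Gowers \cite{Tao}, in the form of \cite[Lemma~A.2]{GGMT}.) With $Y=A+A'$,
\begin{align*}
\sum_y\Pr(Y=y)\,d[(A|Y=y);(A'|Y=y)]\le3I(A;A')+2H(Y)-H(A)-H(A').
\end{align*}
\item (Marton \cite{Marton}.) There is a coupling of $A$ with a uniform vector $A^*$ such that $\E|A+A^*|\le\sqrt{n(n-H(A))}$.
\end{enumerate}
\end{lemma}

The next lemma recognizes the graph of a permutation from the ranks of random projections. For a subspace $\cH\subseteq\F^\ell\times\F^\ell$ and sets $I,J\subseteq[\ell]$, let
\begin{align}
\rho(I,J)=\dim\{(u_I,v_J):(u,v)\in\cH\}.
\end{align}
Let $G(x,y)=\E[\rho(I,J)]/\ell$, where $I$ and $J$ contain each index independently with probabilities $x$ and $y$. For the graph of a permutation, $G(x,y)=x+y-xy$.

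\begin{lemma}[Rigidity lemma]\label{rigidity}
Put $\epsilon_0=2-G(1,0)-G(0,1)$ and $\epsilon=G(\frac12,\frac12)-\frac34+2\epsilon_0$. Then $\epsilon\ge0$, and there is a permutation $\pi$ of $[\ell]$ with
\begin{align}
\dim\{v+u\circ\pi:(u,v)\in\cH\}\le31\,\epsilon^{1/3}\ell.
\end{align}
\end{lemma}

\begin{Proof}
View the $2\ell$ coordinates $u_i,v_j$ as linear forms on $\cH$. Let $\mathcal{P}$ be the span of the forms selected by the random sets $I,J$. Group the coordinates outside $\mathcal{P}$ into classes of forms that are equal modulo $\mathcal{P}$. For a class, let $\alpha$ and $\beta$ count its coordinates of type $u$ and of type $v$.

The expected rank is multilinear in the $2\ell$ selection probabilities. Its mixed derivative in two of them is minus the probability that the two forms are equal and nonzero modulo the other selected forms. Summing over pairs of coordinates gives
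\begin{align}
\E\sum\alpha\beta&=-(1-x)(1-y)\,\ell\,G_{xy},\label{d1}\\
\E\sum\alpha(\alpha-1)&=-(1-x)^2\ell\,G_{xx},\qquad\E\sum\beta(\beta-1)=-(1-y)^2\ell\,G_{yy},\label{d2}
\end{align}
where the sums run over the classes. All three second derivatives are nonpositive, so $G$ is concave in each variable.

We have $G(0,y)\ge yG(0,1)\ge y-\epsilon_0$ and $G(1,y)\ge1-\epsilon_0$. By concavity in $x$,
\begin{align}
\Psi(x,y):=G(x,y)-(x+y-xy)+\epsilon_0\ge0.
\end{align}
Since $\Psi(\frac12,\frac12)=\epsilon-\epsilon_0$, we get $\epsilon\ge\epsilon_0\ge0$. A nonnegative concave function on $[0,1]$ is at most twice its value at $\frac12$. Applying this in each variable gives $0\le\Psi\le4\epsilon$.

The claim is trivial if $\epsilon^{1/3}\ge\frac1{31}$. Otherwise, take $\tau$ with $\epsilon^{1/3}<\tau<\frac1{31}$, and draw $(x,y)$ uniformly from $[\tau,2\tau]^2$. The average of $\Psi_{xy}$ is a second difference of $\Psi$ divided by $\tau^2$, so it is at most $8\epsilon/\tau^2\le8\tau$. By concavity, $\Psi_x(\tau,y)\le4\epsilon/\tau$ and $\Psi_x(2\tau,y)\ge-4\epsilon/\tau$. Hence the average of $-\Psi_{xx}$ is at most $8\tau$, and the same holds for $-\Psi_{yy}$. By \eqref{d1} and \eqref{d2},
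\begin{align}
\E\sum\big[\alpha\beta-\alpha(\alpha-1)-\beta(\beta-1)\big]\ge\big[(1-4\tau)(1-8\tau)-16\tau\big]\ell\ge(1-28\tau)\ell.
\end{align}
The summand equals $1-\frac12[(\alpha-\beta)^2+(\alpha-1)^2+(\beta-1)^2]\le1$, and it is nonpositive if $\alpha\beta=0$. So the number $n_1$ of classes that contain both types satisfies $\E[n_1]\ge(1-28\tau)\ell$. Also $\E[\dim\mathcal{P}]\le3\tau\ell$. Fix an outcome with $\dim\mathcal{P}+\ell-n_1\le31\tau\ell$.

In each of these $n_1$ classes, pick one $u_i$ and one $v_j$, and set $\pi(j)=i$. Extend $\pi$ to a permutation. All but at most $\ell-n_1$ of the forms $v_j+u_{\pi(j)}$ lie in $\mathcal{P}$, so these forms span at most $31\tau\ell$ dimensions. There are finitely many permutations, so we may let $\tau$ decrease to $\epsilon^{1/3}$.
\end{Proof}

\subsection{From Entropy Conditions to Permutations}

\begin{lemma}[Extraction lemma]\label{extraction}
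There is a function $\eta(\kappa)$, depending only on the test and $M$, with $\eta(\kappa)\to0$ as $\kappa\to\infty$, such that the following holds. If $(\ell,X,Z,P)$ is as in Lemma~\ref{interference}, then some action on $[\ell]$ has at most $\eta(\kappa)\ell$ rejected points.
\end{lemma}

\begin{Proof}
We write $\xi\lesssim\xi'$ for $\xi\le\xi'+o(1)\ell$. The $o(1)$ term tends to zero as $\kappa\to\infty$, and does not depend on $\ell$ or on the distribution. Constants in $O(\cdot)$ depend only on the test and $M$. We take $\kappa$ large. The letters $U,V,\dots$ now denote the corresponding sequences of length $\ell$ in $X$.

\emph{Step 1: Choosing the blocks.} At each position $i$, subtract $P(i)$ from the indices of all mask and probe blocks. Given $Z$, this only reorders the source bits, and it turns $f_{P+s}$ into $f_s$. So we may assume $P=0$.

Add the offset and the color trails to $Z$. They have $O(\ell)$ bits, so $\delta(g(X)|Z)=O(\ell)$, and \eqref{views} still holds. By (D1), one of the $\kappa+1$ probe blocks, whose whole content we call $\Pi$, satisfies
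\begin{align}\label{probe}
\delta\big(B,(T_{w,0})_{w\in\Omega}\mid Z\big)\lesssim0.
\end{align}
Since $\Pi$ has $O(\ell)$ bits, the sources of all mask blocks have deficiency $O(\ell)$ given $(Z,\Pi)$. The group $\Z_\kappa$ contains $\lfloor\kappa/(2^{b+1}+1)\rfloor$ disjoint windows of the form $\{n-2^b,\dots,n+2^b\}$. By (D1), the sources in one window have deficiency $\lesssim0$ given $(Z,\Pi)$. From now on, $U,V,S$ and $U^a,V^a,S^a$ refer to the central block $n$ of this window. In particular,
\begin{align}\label{mask}
\delta(U,V,S\mid Z,\Pi)\lesssim0.
\end{align}

\emph{Step 2: Isolating each check.} We claim that every check on the two chosen blocks satisfies
\begin{align}\label{check}
H(\phi,\psi|Z)\lesssim\ell.
\end{align}
Let $h\ne h'$ be its two places in the list. By the Chinese remainder theorem, some view uses the chosen probe block and evaluates its $h$th check on mask block $n$. Together with $Z$, this view determines $(\phi,\psi)$. It also contains the first entries $\Phi$ of $b-1$ other checks, on the mask blocks $n+2^j-2^h$ with $j\ne h$. Define $\Phi'$ in the same way from $h'$.

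A nonzero difference of two powers of two determines both powers. Hence $\phi,\Phi,\Phi'$ come from $2b-1$ distinct blocks of the window. In \eqref{C1}--\eqref{C6}, each first entry is one source of its mask block plus a function of the other sources of that block and of $(Z,\Pi)$. By (D2), $H(\phi,\Phi,\Phi'|Z)\gtrsim(2b-1)\ell$. Submodularity and \eqref{views} now give
\begin{align}
H(\phi,\psi|Z)\le H(\phi,\psi,\Phi|Z)+H(\phi,\psi,\Phi'|Z)-H(\phi,\psi,\Phi,\Phi'|Z)\lesssim2b\ell-(2b-1)\ell,
\end{align}
which is \eqref{check}.

The remaining steps use only \eqref{probe}, \eqref{mask} and \eqref{check}. We will $r$ times replace $Z$ by some $(Z,Z')$ with $I(X;Z'|Z)\lesssim0$. This changes the conditional entropy of any function of $X$ by $o(1)\ell$, so all estimates persist. Fix a generator $a$ for Steps 3--5.

\emph{Step 3: The sequences $U^a$ and $S^a$ are almost uniform.} The checks \eqref{C1} and the bound \eqref{mask} give
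\begin{align}\label{functions}
H(U^a|U,Z)+H(V^a|V,Z)+H(S^a|S,Z)\lesssim0.
\end{align}
By \eqref{mask} and \eqref{functions}, the four variables $(U,U^a)$, $(V,V^a)$, $(S,S^a)$ and $\Pi$ are \emph{almost independent}: given $Z$, each has mutual information $\lesssim0$ with the other three. The first check in \eqref{C2} gives
\begin{align}
\ell&\gtrsim H(U+B^a,B\mid U^a,Z)\ge H(B|U^a,Z)+H(U|\Pi,U^a,Z)\gtrsim\ell+\big(\ell-H(U^a|Z)\big),
\end{align}
where the last step uses \eqref{probe}, almost independence and \eqref{mask}. The second check is treated in the same way. Thus
\begin{align}\label{uniform}
\delta(U^a|Z)\lesssim0,\qquad\delta(S^a|Z)\lesssim0.
\end{align}

\emph{Step 4: Linearization.} Put $A=(U,U^a)$, $A'=(V,V^a)$ and $Y=A+A'$. We have $H(A|Z)\gtrsim\ell$, $H(A'|Z)\gtrsim\ell$ and $I(A;A'|Z)\lesssim0$. The check \eqref{C3} gives $H(Y|Z)\lesssim\ell$. Apply Lemma~\ref{tools}(b) for each value of $Z$, and then Lemma~\ref{tools}(a) for each value of $(Z,Y)$. We obtain subspaces $\cH=\cH(Z,Y)$ such that the conditional law of $A$ has expected Ruzsa distance $\lesssim0$ from $\mathrm{Unif}(\cH)$. Moreover,
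\begin{align}\label{cheap}
I(A;Y|Z)=H(Y|Z)-H(A'|A,Z)\lesssim0.
\end{align}

For any law of $A$ and any subspace $\cH$, let $[A]$ be the coset $A+\cH$. The definition of the Ruzsa distance gives
\begin{align}\label{coset}
2\,d[A;\mathrm{Unif}(\cH)]=H([A])+\big(\dim\cH-H(A\mid[A])\big),
\end{align}
and both terms are nonnegative. Draw $\tilde Y$ from the conditional law of $Y$ given $(A,Z)$, independently of $X$ given $(A,Z)$. Then $(A,Z,\tilde Y)\sim(A,Z,Y)$. Put $\cH=\cH(Z,\tilde Y)$ and $Z'=(\tilde Y,[A])$. By \eqref{cheap} and \eqref{coset}, $I(X;Z'|Z)\lesssim0$, so we may add $Z'$ to $Z$. Now $Z$ determines $\cH$ and a coset of $\cH$ that contains $A$. By \eqref{coset},
\begin{align}\label{dimension}
H(A|Z)\gtrsim\E[\dim\cH].
\end{align}

\emph{Step 5: Finding $\pi_a$.} Let $\rho$ and $G$ be the functions associated with $\cH$. By \eqref{mask} and \eqref{uniform}, $\E[G(1,0)]$ and $\E[G(0,1)]$ are $1-o(1)$. We now bound $G(\frac12,\frac12)$, identifying binary vectors with their supports.

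Put $\Theta=(V,V^a,S,S^a)$. For the check \eqref{C4}, (D2) gives $H(\phi|Z)\gtrsim\ell$, so $H(\psi|\phi,Z)\lesssim0$. Given $\Theta$, the vector $US$ determines $\phi$, and $\psi$ determines $U^aS^a$. Hence
\begin{align}
H(US,U^aS^a\mid\Theta,Z)\lesssim\E|S|.
\end{align}
Given $(US,U^aS^a,\Theta,Z)$, the vector $A$ lies in a known affine space of dimension $\dim\cH-\rho(S,S^a)$. On the other hand, $H(A|\Theta,Z)\gtrsim\E[\dim\cH]$ by \eqref{dimension} and almost independence. Therefore
\begin{align}\label{rank}
\E[\rho(S,S^a)]\lesssim\E|S|.
\end{align}

Apply Lemma~\ref{tools}(c) for each value of $Z$, and use Jensen's inequality with \eqref{mask} and \eqref{uniform}. This shows that $\E|S|$ and $\E|S^a|$ are $(\frac12+o(1))\ell$. It also gives a set $I$, uniform given $Z$, with $\E|I\setminus S|\lesssim0$. Let $J$ be a uniform set independent of everything else. Each added coordinate raises $\rho$ by at most one, so by \eqref{rank},
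\begin{align}
\E[\rho(I,J)]\le\E[\rho(S,S^a)]+\E|I\setminus S|+\E|J\setminus S^a|\lesssim\frac\ell2+\frac\ell4.
\end{align}
Thus the quantity $\epsilon$ of Lemma~\ref{rigidity} has expectation $o(1)$. That lemma and Jensen's inequality give a permutation $\pi_a$, determined by $Z$, with
\begin{align}\label{U}
H(U^a+U\circ\pi_a\mid Z)\lesssim0.
\end{align}
We carry out Steps 3--5 for $a=1,\dots,r$ in turn.

\emph{Step 6: The same permutation moves the other sequences.} Write $Y\to_aY'$ if $H(Y'+Y\circ\pi_a|Z)\lesssim0$. We claim that
\begin{align}\label{transport}
Y_0\to_aY_0',\quad H(Y_0+Y,\,Y_0'+Y'|Z)\lesssim\ell,\quad H(Y_0|Y,Y',Z)\gtrsim\ell\quad\Longrightarrow\quad Y\to_aY'.
\end{align}
Indeed, $\Xi=Y'+Y\circ\pi_a$ equals $(Y_0'+Y')+(Y_0+Y)\circ\pi_a+(Y_0'+Y_0\circ\pi_a)$. Hence
\begin{align}
\ell\gtrsim H(\Xi,\,Y_0+Y|Z)\ge H(\Xi|Z)+H(Y_0|Y,Y',Z)\gtrsim H(\Xi|Z)+\ell,
\end{align}
which proves \eqref{transport}.

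In the following uses of \eqref{transport}, the third hypothesis holds by almost independence. With $Y_0=U$, \eqref{U} and the check \eqref{C3} give $V\to_aV^a$. With $Y_0=V$, the checks \eqref{C5} and \eqref{C6} then give
\begin{align}\label{moved}
D_e^-U\to_aD_e^+U^a,\qquad T_e^-\to_aT_e^+
\end{align}
for each step $e$ with generator $a$ and each color trail $D$.

\emph{Step 7: Most points are accepted.} Let $F_i\in\mathcal{F}$ be the set defined by the color trails at position $i$. It is determined by $Z$. We compare it with the set of words that fix $i$.

By \eqref{U} and the first relation in \eqref{moved}, the vector $(D_e^++D_e^-\circ\pi_a)(U\circ\pi_a)$ has entropy $\lesssim0$ given $Z$. It is a linear function of $U$ of rank $|D_e^++D_e^-\circ\pi_a|$. By (D2), this weight has expectation $\lesssim0$. Following the steps of a word $w$ as in \eqref{trail}, we get $\E|D_{w,|w|}+D_{w,0}\circ\pi_w|\lesssim0$ for both color trails. Consequently,
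\begin{align}\label{oneway}
\E\,\#\{i:\pi_w(i)=i,\ w\notin F_i\}\lesssim0.
\end{align}

For the other direction, put $I_w=\{i:\pi_w(i)\ne i,\ w\in F_i\}$. The vector $T_{w,|w|}+T_{w,0}\circ\pi_w$ is a sum of permuted copies of the vectors $T_e^++T_e^-\circ\pi_a$ along $w$. By \eqref{moved}, it has entropy $\lesssim0$ given $Z$. By the definition of $\cX$, its entry at $i\in I_w$ is
\begin{align}
T_{w,0}(i)+T_{w,0}(\pi_w(i)).
\end{align}
These linear forms correspond to edges of disjoint cycles of length at least two. The only linear relations among them come from complete cycles, so their rank is at least $|I_w|/2$. By (D2) and \eqref{probe}, $\E|I_w|\lesssim0$.

Together with \eqref{oneway}, this shows that the expected number of positions with $\{w:\pi_w(i)=i\}\ne F_i$ is $o(1)\ell$. All other positions are accepted. Some value of $Z$ therefore gives the required action.
\end{Proof}

We can now prove Theorem~\ref{main}(b). Suppose that the machine does not halt, and let $\gamma$ be as in Lemma~\ref{tests}. For all large $\kappa$, we have $\eta(\kappa)<\gamma$. If $\Cp>R^*-\kappa$ for such a $\kappa$, Lemmas~\ref{interference} and \ref{extraction} give an action with a fraction less than $\gamma$ of its points rejected. This contradicts Lemma~\ref{tests}.

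\section{Achievability Proof}\label{achievability}

Suppose that the machine halts. By Lemma~\ref{tests}, there is an action $\pi_1,\dots,\pi_r$ on some set $[t]$ in which every point is accepted. We use $t$ as the block length, so that the permutations act on time.

\subsection{Motivating Example: A Single Check}

Suppose that $U\in\F^t$ holds bits of an undesired message and $O\in\F^t$ holds bits of the desired one. The databases set $U^a=U\circ\pi_a$. The user receives $(U,\ U\circ\pi_a+O)$, permutes the first sequence, and adds it to the second. This leaves $O$. The interference thus occupies $t$ of the $2t$ received bits. The general scheme aligns the interference in this way in all checks at once.

\subsection{General Achievable Scheme}

Let $L=(\Lambda+b+k)mt$.

\begin{enumerate}
\item \emph{Placing the messages:} Split $W_j$ into three parts. The first $\Lambda mt$ bits fill $z_j$ over the $t$ channel uses. The next $bmt$ bits fill the offsets of the rows of $x_j$. The last $kmt$ bits fill the sources of the rows in the groups $x_{j'}[j]$, $j'\ne j$. This assigns every source and every offset of every row.

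\item \emph{Colors:} For each $w\in\Omega$, color $[t]$ with elements of $\F^2$ so that $i$ and $\pi_w(i)$ have different colors whenever $\pi_w(i)\ne i$. This is possible because cycles are 3-colorable. In every row, let $(D^1_{w,0},D^2_{w,0})$ be this coloring.

\item \emph{Completing the rows:} In every block of every row, put
\begin{align}
U^a=U\circ\pi_a,\qquad V^a=V\circ\pi_a,\qquad S^a=S\circ\pi_a,\qquad B^a=B\circ\pi_a^{-1}.
\end{align}
Extend all color trails and probe trails from their initial bits so that the hypothesis of \eqref{trail} holds. By \eqref{trail}, the set $F$ at time $i$ is $\{w:\pi_w(i)=i\}$. It belongs to $\mathcal{F}$, and $T_{w,|w|}(i)=T_{w,0}(i)$ for all $w\in F$. Hence all symbols lie in $\cX$. Both databases compute the same sequence $(z,x)$ from the messages in this way.

\item \emph{Queries and answers:} To retrieve $W_\theta$, the user draws $p$ uniformly from $\Z_K^M$. It sends $p$ to database~1 and $p+\mathbf{e}_\theta$ to database~2. At each channel use, each database inputs the current $(z,x)$ together with its query.
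\end{enumerate}

\subsection{Privacy, Reliability, and Achievable Rate}

\paragraph{Privacy:} Each query is uniform on $\Z_K^M$ for every $\theta$, and is independent of the messages. Each answer is a fixed function of the query and the messages. Thus \eqref{privacy} holds.

\paragraph{Reliability:} Every channel use is valid with mode $\theta$. By \eqref{output}, the user reads the first and third parts of $W_\theta$ directly. Each check \eqref{C1}--\eqref{C6} satisfies $\psi=\phi\circ\pi_a$, on any pair of blocks. From the view \eqref{view} of each row of $x_\theta$, the user therefore computes $O_h=(\psi_h+O_h)+\phi_h\circ\pi_a$ for every $h$, where $a$ is the generator of the $h$th check. This gives the second part of $W_\theta$, with no error.

\paragraph{Achievable Rate:} The rate is $L/t=(\Lambda+b+k)m=R^*$. Longer messages are sent block by block with the same queries. This proves Theorem~\ref{main}(a).

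\section{Conclusion}

We showed that the MAC-PIR capacity cannot be approximated by any algorithm to within a constant number of bits, for every $M\ge2$ and $N\ge2$, even for deterministic channels. The general characterization sought in \cite{BUnoisy} therefore does not exist in computable form, and exact formulas have to rely on the structure of particular channels. Our channels are built for the reduction and have large alphabets. The theorem concerns this family as a whole, and does not exhibit a single channel whose capacity is an uncomputable number. It also does not address two specific questions of \cite{BUnoisy}: the capacity of orthogonal noisy links for $M\ge4$, and that of the conjunction MAC for $N<2^{M-1}$.

\end{document}
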